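\documentclass[a4paper]{article}

\usepackage{amsfonts, amssymb, amsthm, amsmath}
\usepackage[shortlabels]{enumitem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathcal{K}}
\DeclareMathOperator{\reach}{reach}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\per}{per}
\newcommand{\set}[2]{\left\{ #1 \colon #2 \right\}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{The ideal torus and an $L^\infty$ version of the Willmore problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We minimise the maximum of the global curvature (the reciprocal of the reach) among all closed
surfaces in $\R^3$ of given area and positive genus. We prove that the only solution
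is the torus of revolution whose radii are in the ratio $2:1$. Equivalently, a surface of positive genus
and thickness $1$ has area at least $8\pi^2$.
The proof rests on a sharp comparison between arbitrary tori and tubes about curves.
This comparison also reduces the least area of a knotted torus to the least ropelength of a knot,
and it gives the exact least area of a chain of linked tori.
\end{abstract}

\section{Introduction}

The classical way to measure the bending of a curve or a surface is to integrate the square of
its curvature. For curves this leads to Euler's elastica, and for surfaces to the Willmore
energy. By the theorem of Marques and Neves \cite{MN}, the Willmore energy of a closed surface
of positive genus in $\R^3$ is at least $2\pi^2$, the value attained by the torus of revolution with radii $\sqrt{2}$ and $1$.

One may ask about the largest curvature instead of an average. For curves of given
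length with clamped ends, this is the $\infty$-elastica problem, whose solutions were characterised
and classified by Moser \cite{Moser}. For surfaces it is natural to fix the area.
Gallagher and Moser \cite{GM} derived a system of equations for spheres minimising a weighted
$L^\infty$-norm of the mean curvature under this constraint. In this paper we take up the counterpart of
Willmore's question: how much must an embedded surface of given area be bent if it has a handle,
and which surface is bent least?

For embedded objects, it is customary to use a notion of curvature that also detects
self-approach \cite{GoM, CKS, SvdM}.

\begin{definition}[Global curvature]
The \emph{reach}, or \emph{thickness}, of a closed set $Y \subseteq \R^3$ is the supremum of all $r \ge 0$ such that every
point at distance less than $r$ from $Y$ has a unique nearest point in $Y$. We set
$\K(Y) = 1/\reach(Y)$.
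\end{definition}

Throughout the paper, a \emph{surface} is a compact, embedded surface $X \subseteq \R^3$ of class $C^{1,1}$
without boundary. If $\nu$ is its unit normal, then by \cite[Theorem 4.18]{Federer59},
\[
\K(X) = \sup_{x \neq y \in X} \frac{2|\nu(x) \cdot (y - x)|}{|y - x|^2}.
\]
This is the largest curvature of a sphere that is tangent to $X$ at one point and passes through another.
In particular, it bounds the principal curvatures.
We write $|X|$ for the area of a surface and $|\gamma|$ for the length of a curve. The product $|X| \, \K(X)^2$ is scale invariant,
so minimising $\K$ for given area is the same as minimising the area for given thickness.
The analogous quantity $|\gamma| \, \K(\gamma)$ for closed curves is the \emph{ropelength}.

Strzelecki and von der Mosel \cite{SvdM} proved that minimisers, called \emph{ideal surfaces}, exist in every isotopy class.
For genus $0$ the least value is $4\pi$, attained by the round sphere. We are not aware that an ideal surface
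of positive genus has been identified before. The classical inequalities are far from sharp here. For tori, the Willmore
inequality gives $|X| \, \K(X)^2 \ge 2\pi^2$, and Loewner's systolic inequality \cite{Pu}, combined with
Fenchel's theorem, gives $2\sqrt{3}\,\pi^2$. Our main result is the following.

\begin{theorem}[The ideal torus] \label{thm:main}
Let $X$ be a connected surface of genus $g \ge 1$. Then
\[
|X| \, \K(X)^2 \ge 8\pi^2,
\]
with equality if, and only if, $X$ is a torus of revolution generated by a circle whose centre is two radii away from the axis.
If $g \ge 2$, then
\[
|X| \, \K(X)^2 \ge (1152 \pi^5)^{1/3} + 4\pi(g - 1) > 83.
\]
\end{theorem}

No symmetry is assumed, and the surface may be knotted.

If $\gamma$ is a simple closed curve with $\reach(\gamma) \ge 2$, then its \emph{unit tube}
$\set{x}{\dist(x, \gamma) = 1}$ is a torus with reach $1$ and area $2\pi|\gamma|$. The ideal torus is
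the unit tube of a circle of radius $2$. A general torus of reach $1$ need not resemble a tube at all. It may, for instance,
consist of two large concentric spheres joined by two necks. Nevertheless, it can always be compared with one.

\begin{theorem}[Comparison with tubes] \label{thm:tubes}
Let $X$ be a torus with $\reach(X) \ge 1$. Then each of the two components of $\R^3 \setminus X$ contains
a simple closed curve $\gamma$, not null-homologous in that component, such that
\[
\dist(\gamma, X) \ge 1, \quad \reach(\gamma) \ge 2, \quad \text{and} \quad |X| \ge 2\pi |\gamma|.
\]
\end{theorem}

Thus questions about thick tori become questions about thick curves. We record two consequences.
A torus is called knotted if it is not isotopic to a torus of revolution.

\begin{theorem}[Knotted tori] \label{thm:knots}
Let $\varrho$ be the least ropelength of a non-trivial knot. Then the minimum of $|X| \, \K(X)^2$ among
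all knotted tori is exactly $4\pi\varrho$, and it is attained by a tube.
\end{theorem}

The number $\varrho$ is attained \cite{CKS}. Its value is not known, but Denne, Diao, and Sullivan \cite{DDS}
proved that $\varrho \ge 31.32$ in our normalisation. Hence knotted tori satisfy $|X| \, \K(X)^2 > 393$.
For linked tori, we obtain explicit minimisers in infinitely many isotopy classes.

\begin{theorem}[Chains] \label{thm:chains}
Let $k \ge 2$. Suppose that $X$ is the boundary of a union of $k$ disjoint solid tori in $\R^3$, numbered
such that the cores of any two consecutive ones have non-zero linking number. Then
\[
|X| \, \K(X)^2 \ge 16\pi\bigl((\pi + 1)k - 2\bigr).
\]
For every $k$, equality holds for the tubes about a suitable simple chain of $k$ rings.
\end{theorem}

A related problem has been posed by Gromov \cite{Gromov}, who minimises the largest normal curvature
of immersions into a unit ball. The torus from Theorem \ref{thm:main} is one of his basic examples.
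Note that in his problem, as in \cite{Moser}, the curvature bound is purely local.
We expect that Theorem \ref{thm:main} remains true for immersed tori, with $\K(X)$ replaced by
the $L^\infty$-norm of the principal curvatures. We do not prove this, except for
surfaces of revolution (Example \ref{ex:revolution}). Our arguments use the global nature of $\K$ in an essential way.

The proofs do not use an Euler--Lagrange equation. Instead, we push the surface inwards and outwards by its full thickness.
The two resulting maps may be very degenerate; for a tube, one of them collapses the
surface to a curve. But by the Gauss--Bonnet theorem, the area of a torus is half of their \emph{mixed} area,
in which one direction is measured by the first map and the other direction by the second.
The images of the two maps lie in linked sets at distance $2$, which forces non-trivial loops in either set to have
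length at least $4\pi$. The constant $8\pi^2$ arises as $\frac{1}{2} \cdot 4\pi \cdot 4\pi$.

The difficulty is that a passage from lengths to area normally loses a constant factor, as in Loewner's inequality.
We show that the loss is controlled by the size of a cross-section of the torus, and that a cross-section of
positive size lengthens the meridians by more than enough to pay for it. This argument works when the shortest
meridian is not too long, and a cruder estimate covers the remaining range.

Several ingredients are borrowed. The slicing in Section \ref{sect:slicing} adapts the length--area method of Besicovitch
\cite{Besicovitch} to a pair of degenerate metrics. Lemma \ref{lem:disc} is a form of Gehring's link inequality \cite{ES},
with the perimeter term found by Cantarella, Kusner, and Sullivan \cite{CKS}, who also discovered the
tight chains of curves behind Theorem \ref{thm:chains}.

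\section{Parallel sets and curvature integrals} \label{sect:parallel}

By scaling, it suffices to study surfaces with $\reach(X) \ge 1$. Until further notice, we assume this
and we assume that $X$ is connected and of genus $g \ge 1$. A \emph{loop} is a closed Lipschitz curve.
It is \emph{essential} in a given set if its class in the integral homology of that set is non-zero.
Two disjoint loops are \emph{linked} if their linking number is non-zero.

For a closed set $Y$, let $\pi_Y$ denote the nearest point projection and $d_Y$ the intrinsic distance in $Y$.
We use the following known facts.
\begin{enumerate}[(R1)]
\item \label{R1} If $r < R \le \reach(Y)$, then $\pi_Y$ is Lipschitz with constant $R/(R - r)$ on the set
where $\dist(\cdot, Y) \le r$ \cite[Theorem 4.8]{Federer59}.
\item \label{R2} We have $\reach(Y) \ge R$ if, and only if, $d_Y(y, y') \le 2R \arcsin\frac{|y - y'|}{2R}$
for all $y, y' \in Y$ with $|y - y'| < 2R$ \cite[Theorem 1]{BLW}.
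\item \label{R3} A simple closed curve $\gamma$ with $\reach(\gamma) \ge R$ is of class $C^{1,1}$ and has curvature at most $1/R$ \cite{CKS}.
For $r \le R$, its $r$-neighbourhood has volume $\pi r^2 |\gamma|$ \cite[Theorem 5.6]{Federer59}.
\end{enumerate}

Let $\nu$ be the exterior unit normal of $X$ and let $\sigma$ be the signed distance from $X$, negative inside.
The map $(x, t) \mapsto x + t\nu(x)$ is a homeomorphism from $X \times (-1, 1)$ onto the \emph{collar}
$N = \{|\sigma| < 1\}$. At the point $x + t\nu(x)$, we have $\sigma = t$ and $\nabla \sigma = \nu(x)$. Define
\[
S = \{\sigma \le -1\} \quad \text{and} \quad T = \{\sigma \ge 1\},
\]
and consider the Lipschitz maps $q \colon X \to S$ and $p \colon X \to T$ given by
\[
q(x) = x - \nu(x) \quad \text{and} \quad p(x) = x + \nu(x).
\]

\begin{lemma} \label{lem:ST}
The sets $S$ and $T$ have the following properties.
\begin{enumerate}[(i)]
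\item Both have reach at least $2$, and $\dist(S, T) \ge 2$. In $N$, we have $\pi_S = q \circ \pi_X$ and $\pi_T = p \circ \pi_X$.
\item The map $(q_*, p_*) \colon H_1(X) \to H_1(S) \oplus H_1(T)$ is an isomorphism, and both summands are isomorphic to $\Z^g$.
A loop in one of the sets $S$, $T$ is essential there if, and only if, it is linked with a loop in the other.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\sigma$ is $1$-Lipschitz, we have $\dist(S, T) \ge 2$. So any point $y \notin S$ with $\dist(y, S) < 2$ lies in $N$, say
$y = x + t\nu(x)$. Every $y' \in S$ satisfies $|y - y'| \ge 1 + t$. Equality requires that $\sigma$ decreases at unit rate
along the segment from $y$ to $y'$. This segment then has direction $-\nu(x)$, so that $y' = q(x)$. This proves the statements about $S$ in (i).
Those about $T$ follow in the same way.

By sliding along the normals, we retract $\{\sigma \le 0\}$ onto $S$ and $\{\sigma \ge 0\}$ onto $T$. These deformation retractions restrict to $q$ and $p$ on $X$.
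Now (ii) follows from the Mayer--Vietoris sequence and Alexander duality.
\end{proof}

Replacing $\nu$ by $-\nu$ exchanges $(q, S)$ with $(p, T)$. All of the statements in Sections \ref{sect:loops}--\ref{sect:tubes}
remain valid under this exchange, with the same proofs, and we refer to this as \emph{symmetry}.

At almost every point, $d\nu$ is a symmetric endomorphism of the tangent plane with eigenvalues $\kappa_1, \kappa_2 \in [-1, 1]$.
Hence $dp$ and $dq$ are commuting, positive semidefinite endomorphisms with eigenvalues $1 + \kappa_i$ and $1 - \kappa_i$, respectively. Set
\begin{gather*}
J_{pp} = (1 + \kappa_1)(1 + \kappa_2), \qquad J_{qq} = (1 - \kappa_1)(1 - \kappa_2), \\
J_{pq} = J_{qp} = (1 + \kappa_1)(1 - \kappa_2) + (1 - \kappa_1)(1 + \kappa_2).
\end{gather*}
If $K = \kappa_1 \kappa_2$ is the Gauss curvature, then $J_{pp} + J_{qq} = 2(1 + K)$ and $J_{pq} = 2(1 - K)$.
The Gauss--Bonnet formula holds for $C^{1,1}$ surfaces, being the degree formula for the Lipschitz map $\nu$. Therefore,
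\begin{equation} \label{eqn:areas}
2|X| = \int_X (J_{pp} + J_{qq}) \, dA + 8\pi(g - 1),
\end{equation}
and
\begin{equation} \label{eqn:mixed}
2|X| = \int_X J_{pq} \, dA \quad \text{if } g = 1.
\end{equation}

\section{Shortest essential loops} \label{sect:loops}

We need Reshetnyak's majorisation theorem \cite{Reshetnyak}: for any loop $d$ in $\R^3$, there exist a compact, convex
set $C \subseteq \R^2$ and a $1$-Lipschitz map $\Psi \colon C \to \R^3$ that takes the boundary curve of $C$ to $d$, preserving arc length.
We write $\per$ for the perimeter of a planar convex set, with a segment counted twice.

\begin{lemma} \label{lem:disc}
Let $d$, $C$, and $\Psi$ be as above. Suppose that $Y \subseteq \R^3$ is a closed set with $\dist(d, Y) \ge r > 0$
that contains a loop linked with $d$. Then every such loop meets $\Psi(C)$. The convex hull $H$ of $D = \Psi^{-1}(Y)$
has its $r$-neighbourhood in $C$, and
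\[
|d| \ge 2\pi r + \per(H).
\]
\end{lemma}

\begin{proof}
The loop $d$ is contractible in $\Psi(C)$, so it is not linked with any loop avoiding $\Psi(C)$. In particular $D \neq \emptyset$.
As $\Psi$ is $1$-Lipschitz, the points of $D$ have distance at least $r$ from $\partial C$. By convexity,
$C$ contains the $r$-neighbourhood of $H$, which has perimeter $2\pi r + \per(H)$.
The perimeter of convex sets is monotone under inclusion, and $\per(C) = |d|$.
\end{proof}

Let $L_S$ and $L_T$ denote the infima of the lengths of essential loops in $S$ and $T$, respectively.

\begin{proposition} \label{prop:systole}
The infimum $L_S$ is attained, and $L_S \ge 4\pi$. Every essential loop in $S$ of length $L_S$ traces a simple closed curve
of reach at least $2$. If $L_S = 4\pi$, then this curve is a circle of radius $2$. The same statements hold for $T$.
\end{proposition}

\begin{proof}
The inequality follows from Lemmas \ref{lem:ST} and \ref{lem:disc} with $r = 2$.
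An essential loop in $T$ cannot be separated from the compact set $S$ by a plane. So minimising sequences are bounded for $T$ as well as for $S$.
Both sets are neighbourhood retracts, so a uniform limit of essential loops is essential.
Thus the Arzel\`a--Ascoli theorem gives minimisers.

Let $\gamma$ be a minimiser in $S$, parametrised by arc length. Two parameter values divide it into arcs of lengths $\ell_1$ and $\ell_2$.
Join the corresponding points by any path in $S$, say of length $\delta$. We obtain two loops whose homology classes
add up to that of $\gamma$, so one of them is essential. Hence $\ell_i + \delta \ge \ell_1 + \ell_2$ for some $i$,
and $\delta \ge \min\{\ell_1, \ell_2\}$. This shows that $\gamma$ is simple and that $d_\gamma = d_S$ on $\gamma$.
Applying \ref{R2} first to $S$ and then to $\gamma$, we find that $\reach(\gamma) \ge 2$.

If $|\gamma| = 4\pi$, then the total curvature of $\gamma$ is at most $2\pi$ by \ref{R3}. By Fenchel's theorem and its
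equality case, $\gamma$ is planar and convex with curvature $1/2$ almost everywhere.
\end{proof}

The next lemma is the key to the sharp constant. It says that if $L_T$ is close to its least possible value, then $S$ has a small cross-section.

\begin{lemma} \label{lem:meridian}
Suppose that $w = L_T - 4\pi \le \frac{4\pi}{3}$. Then for every $\epsilon > 0$, there exists an essential loop $m$ in $X$ with
$q_*[m] = 0$ and
\[
|q \circ m| \le \frac{10}{7} w + \epsilon.
\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:disc} to a shortest essential loop $d$ in $T$, with $Y = S$ and $r = 2$. Then $\per(H) \le w$.
Each point of the boundary curve of $H$ either belongs to $D$ or lies on a segment of that curve with end points in $D$ and of length
\[
s \le \frac{w}{2} \le \frac{2\pi}{3}.
\]
In particular, $\dist(\cdot, D) \le \pi/3$ on $\partial H$.

For small $\eta > 0$, let $H_\eta \subseteq C$ be the $\eta$-neighbourhood of $H$ and consider the loop $b = \Psi|_{\partial H_\eta}$.
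For $u \in \partial H_\eta$, we have $u \notin D$, and hence
\[
0 < \dist(\Psi(u), S) \le \dist(u, D) \le \frac{\pi}{3} + \eta < 2.
\]
So $b$ lies in the collar, and $m = \pi_X \circ b$ is a loop in $X$.
The annulus between $\partial H_\eta$ and $\partial C$ avoids $D$, so $b$ is homotopic to $d$ in $\R^3 \setminus S$.
Sliding along the normals, we see that the same is true for $p \circ m$.
Hence $p \circ m$ is linked with a loop in $S$, and $m$ is essential.

Since $q \circ m = \pi_S \circ b$, it follows from \ref{R1} that
\[
|q \circ m| \le \int_{\partial H_\eta} \frac{2 \, ds}{2 - \dist(u, D)} \to \int_{\partial H} \frac{2 \, ds}{2 - \dist(u, D)}
\]
as $\eta \to 0$. The last integrand equals $1$ on $D$. A segment of length $s$ as above contributes at most
\[
2 \int_0^{s/2} \frac{2 \, dt}{2 - t} = -4\log\left(1 - \frac{s}{4}\right) \le \frac{10}{7} s.
\]
Here we have used that $-x^{-1}\log(1 - x)$ is increasing and takes the value $1.416\ldots$ at $x = \pi/6$.
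Hence the limit is at most $\frac{10}{7}w$, and we obtain the required inequality for small $\eta$.
Finally, as $\frac{10}{7} w < 4\pi \le L_S$, the loop $q \circ m$ is not essential in $S$ if $\eta$ is small.
\end{proof}

\section{Slicing a torus} \label{sect:slicing}

In this section and the next, we assume that $g = 1$. We now convert lower bounds for lengths into lower bounds for the
integrals in \eqref{eqn:areas} and \eqref{eqn:mixed}. Given an essential loop $m$ in $X$, we call an essential loop $c$
\emph{parallel} to $m$ if $[c]$ is a rational multiple of $[m]$, and \emph{transverse} to $m$ otherwise.

\begin{proposition} \label{prop:slicing}
Let $F, G \in \{p, q\}$, not necessarily distinct. Let $m$ be an essential loop in $X$ and let $\ell, n > 0$. Suppose that
$|F \circ c| \ge \ell$ for every loop $c$ transverse to $m$, and $|G \circ c| \ge n$ for every loop $c$ parallel to $m$.
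Set $h = \ell - \frac{1}{2}|F \circ m|$. Then
\begin{equation} \label{eqn:slicing}
\int_X J_{FG} \, dA \ge hn.
\end{equation}
If equality holds, and if $Z \subseteq X$ is a closed set containing every loop $c$ parallel to $m$ with $|G \circ c| = n$, then
also $\int_Z J_{FG} \, dA \ge hn$.
\end{proposition}

\begin{proof}
We may assume that $h > 0$. Let $\tilde{X} \to X$ be the infinite cyclic covering that belongs to the subgroup
$H_1(X) \cap \Q[m]$ of $H_1(X) = \pi_1(X)$. We use the same symbols for functions on $X$ and their lifts.
The space $\tilde{X}$ is a cylinder. The loop $m$ lifts to a closed curve $m_0$, whose
images under the deck transformations we denote by $m_j$ for $j \in \Z$. Each $m_j$ is non-contractible, so it separates the two ends of $\tilde{X}$.

Consider a path $c$ from $m_i$ to $m_j$, where $i \neq j$. We may close its projection with an arc of $m$ whose image under $F$ has length at most $\frac{1}{2}|F \circ m|$.
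The result is transverse to $m$. Hence
\begin{equation} \label{eqn:gap}
|F \circ c| \ge h.
\end{equation}

For $x \in \tilde{X}$, let $u(x)$ be the infimum of $|F \circ c|$ over all Lipschitz paths $c$ from $m_0$ to $x$.
Then $u$ is Lipschitz and, at almost every point, $|du(v)| \le |dF(v)|$ for all tangent vectors $v$.
As $dF$ is symmetric, this means that $\nabla u = dF(e)$ for some $e$ with $|e| \le 1$.
Let $R$ denote rotation by a right angle in the tangent plane, and let $f_i$ and $g_i$ be the eigenvalues of $dF$ and $dG$.
In a principal frame, $dG \circ R \circ dF$ is antidiagonal with entries $\pm g_1 f_2$ and $\mp g_2 f_1$. Therefore,
\begin{equation} \label{eqn:pointwise}
|dG(R\nabla u)| \le \max\{g_1 f_2, g_2 f_1\} \le J_{FG}.
\end{equation}

Let $U = \{u < h/2\}$. By \eqref{eqn:gap}, this open set is disjoint from its images under the deck transformations, so it
projects injectively to $X$. It is connected, it contains $m_0$, and it avoids $m_j$ for $j \neq 0$. Thus it is relatively compact.

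For almost every $t \in (0, h/2)$, the boundary of $\{u < t\}$, in the sense of currents, is an integral cycle carried by
$\{u = t\}$ with multiplicity $1$ and with unit tangent $\tau = R\nabla u/|\nabla u|$. It is a finite or countable sum of simple loops whose lengths add up to
its mass \cite[4.2.25 and 4.3]{Federer69}.

We claim that at least two of these loops are non-contractible. If all of them were contractible, then the indicator function
of $\{u < t\}$ would be a signed sum of the indicator functions of the discs bounded by them. The non-contractible
curve $m_0$ meets none of the loops and therefore lies outside all of these discs. This is impossible, as $\{u < t\}$ is a
neighbourhood of $m_0$. So one loop is non-contractible. Since the whole cycle is a boundary, there is a second one.

These two loops project to loops parallel to $m$. Hence
\begin{equation} \label{eqn:level}
\int_{\{u = t\}} |dG(\tau)| \, d\mathcal{H}^1 \ge 2n
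\end{equation}
for almost every $t \in (0, h/2)$. By \eqref{eqn:pointwise} and the coarea formula,
\[
\int_X J_{FG} \, dA \ge \int_U |dG(R\nabla u)| \, dA = \int_0^{h/2} \int_{\{u = t\}} |dG(\tau)| \, d\mathcal{H}^1 \, dt \ge hn.
\]

If equality holds in \eqref{eqn:slicing}, then it holds in \eqref{eqn:level} for almost every $t$. The images of the two loops under $G$ then
have length exactly $n$, so the loops lie over $Z$. Thus we may repeat the last computation with $U$ replaced by its
intersection with the preimage of $Z$.
\end{proof}

\section{Proof of Theorem \ref{thm:tubes}} \label{sect:tubes}

By Proposition \ref{prop:systole} and by symmetry, it suffices to prove that
\begin{equation} \label{eqn:goal}
2|X| \ge 4\pi L_S.
\end{equation}
Indeed, shortest essential loops in $S$ and $T$ then have all the properties required.

Suppose that $m$ is an essential loop in $X$ with $q_*[m] = 0$. By Lemma \ref{lem:ST}, the kernel of $q_*$ has rank $1$ and $p_*$ is injective on it.
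So every loop $c$ transverse to $m$ satisfies $q_*[c] \neq 0$, and thus $|q \circ c| \ge L_S$. Every loop $c$ parallel to $m$ satisfies
$p_*[c] \neq 0$, and thus $|p \circ c| \ge L_T$. Proposition \ref{prop:slicing} and \eqref{eqn:mixed} now give
\begin{equation} \label{eqn:basic}
2|X| \ge \left(L_S - \frac{1}{2}|q \circ m|\right) L_T.
\end{equation}
We first derive an estimate that is not sharp but holds for all tori.

\begin{lemma} \label{lem:crude}
We have $2|X| \ge \frac{3}{4} L_S L_T$.
\end{lemma}

\begin{proof}
Let $\mu$ and $\mu'$ be the infima of $|q \circ c|$ and $|p \circ c|$, respectively, over all essential loops $c$ in $X$.
If $\mu < L_S/2$, choose an essential loop $m$ with $|q \circ m| < L_S/2$. Then $q_*[m] = 0$ and the claim follows from \eqref{eqn:basic}.
By symmetry, it also follows if $\mu' < L_T/2$.

Now suppose that $\mu \ge L_S/2$ and $\mu' \ge L_T/2$. We apply Proposition \ref{prop:slicing} with $F = G = q$ and $n = \mu$
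to essential loops $m$ for which $|q \circ m|$ tends to $\mu$. If $\mu < L_S$, then eventually $q_*[m] = 0$ and we may take $\ell = L_S$. Hence
\[
\int_X J_{qq} \, dA \ge \left(L_S - \frac{\mu}{2}\right)\mu \ge \frac{3}{8} L_S^2.
\]
If $\mu \ge L_S$, then we take $\ell = \mu$ and obtain the better bound $\mu^2/2$. By symmetry, $\int_X J_{pp} \, dA \ge \frac{3}{8} L_T^2$.
Thus \eqref{eqn:areas} implies that
\[
2|X| \ge \frac{3}{8}(L_S^2 + L_T^2) \ge \frac{3}{4} L_S L_T. \qedhere
\]
\end{proof}

If $L_T \ge 16\pi/3$, then Lemma \ref{lem:crude} gives \eqref{eqn:goal}. Otherwise, $w = L_T - 4\pi$ satisfies $0 \le w < 4\pi/3$.
We insert the loops from Lemma \ref{lem:meridian} into \eqref{eqn:basic} and let $\epsilon \to 0$. This yields
\[
2|X| \ge \left(L_S - \frac{5}{7} w\right)(4\pi + w) = 4\pi L_S + w\left(L_S - \frac{5}{7} L_T\right).
\]
Since $\frac{5}{7} L_T < \frac{80}{21}\pi < 4\pi \le L_S$, the last term is non-negative. This proves \eqref{eqn:goal} and
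Theorem~\ref{thm:tubes}.

\section{Proofs of Theorems \ref{thm:main}, \ref{thm:knots}, and \ref{thm:chains}}

In each proof, we scale $X$ such that $\reach(X) = 1$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose first that $g \ge 2$. Let $\gamma$ be a shortest essential loop in $S$. For $0 < t < 1$, the set $\{\sigma < t\}$ contains the
open $(1 + t)$-neighbourhood of $\gamma$. By Proposition \ref{prop:systole} and \ref{R3}, its volume is at least $4\pi^2(1 + t)^2$.
Its boundary has area $\int_X (1 + t\kappa_1)(1 + t\kappa_2) \, dA$. Using the isoperimetric inequality and letting $t \to 1$, we obtain
\[
\int_X J_{pp} \, dA \ge (36\pi)^{1/3} (16\pi^2)^{2/3} = 2(1152\pi^5)^{1/3}.
\]
Since $J_{qq} \ge 0$, formula \eqref{eqn:areas} gives
\[
|X| \ge (1152\pi^5)^{1/3} + 4\pi(g - 1) > 83 > 8\pi^2.
\]

Now let $g = 1$. By \eqref{eqn:goal}, its symmetric counterpart, and Proposition \ref{prop:systole},
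\[
|X| \ge 2\pi \max\{L_S, L_T\} \ge 8\pi^2.
\]
Equality holds for the unit tube of a circle of radius $2$. It remains to show that there is no other case of equality.

Suppose that $|X| = 8\pi^2$. Then $L_S = L_T = 4\pi$. Let $\mathcal{C}_S$ and $\mathcal{C}_T$ be the families of curves traced by the shortest essential
loops in $S$ and $T$. By Proposition \ref{prop:systole}, they are non-empty and consist of circles of radius $2$.
As $H_1(S)$ and $H_1(T)$ are both cyclic, any $\Gamma \in \mathcal{C}_S$ is linked with any $\Gamma' \in \mathcal{C}_T$.
So $\Gamma'$ meets the flat disc bounded by $\Gamma$. Because $\dist(\Gamma, \Gamma') \ge 2$, it must do so at the centre, and it must be
tangent to the axis of $\Gamma$ there. The same holds with the roles of $\Gamma$ and $\Gamma'$ exchanged.

We claim that one of the two families has only one element. Suppose that $\mathcal{C}_T$ contains two distinct circles, with centres $z_1$ and $z_2$.
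Their axes are the tangent lines of any $\Gamma \in \mathcal{C}_S$ at $z_1$ and $z_2$. It follows that $z_1 \neq z_2$. Moreover,
all circles in $\mathcal{C}_S$ pass through $z_1$ and $z_2$ and have the same tangent line at $z_1$. Hence they coincide, and the claim is proved.
The rest of the argument respects the symmetry between $S$ and $T$, so we may assume that $\mathcal{C}_S = \{\Gamma\}$.

The centre $o$ of $\Gamma$ belongs to $T$. Thus $\sigma$ increases at unit rate from $-1$ to $1$ along each segment from $\Gamma$ to $o$. The midpoints of
these segments form a loop $m$ in $X$ such that $p \circ m \equiv o$ and $q \circ m$ parametrises $\Gamma$.
As in the derivation of \eqref{eqn:basic}, Proposition \ref{prop:slicing} applies to $m$ with $F = p$, $G = q$, and $\ell = n = h = 4\pi$.
By \eqref{eqn:mixed}, we have equality in \eqref{eqn:slicing}. If $c$ is parallel to $m$ and $|q \circ c| = 4\pi$, then $q \circ c$ is a shortest essential
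loop in $S$ and therefore traces $\Gamma$. So we may take $Z = q^{-1}(\Gamma)$, and we conclude that
\[
\int_Z (1 - K) \, dA \ge 8\pi^2.
\]

Let $X_0$ be the unit tube of $\Gamma$ and $K_0$ its Gauss curvature. Each $x \in Z$ has distance $1$ from $S$, attained at $q(x) \in \Gamma$. Hence $Z \subseteq X_0$,
and $X$ is tangent to $X_0$ along $Z$.
Two $C^{1,1}$ functions have the same second derivatives almost everywhere on the set where they agree, so $K = K_0$ almost everywhere in $Z$. Thus
\[
\int_Z (1 - K_0) \, dA \ge 8\pi^2 = \int_{X_0} (1 - K_0) \, dA.
\]
Since $K_0 \le 1/3$, the relatively open set $X_0 \setminus Z$ has measure zero and is therefore empty.
So $X_0 \subseteq X$. Both are closed, connected surfaces, and it follows that $X = X_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:knots}]
By Alexander's theorem, a knotted torus $X$ bounds a solid torus in $\R^3 \cup \{\infty\}$ whose core is a non-trivial knot.
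Theorem \ref{thm:tubes} provides a curve $\gamma$ with non-zero winding number in this solid torus. Then $\gamma$ lies in no ball within the solid torus,
so it is a satellite of the core and is itself a non-trivial knot. (See \cite[Chapter 4]{Rolfsen} for both facts.)
As $\K(\gamma) \le 1/2$, we have $|\gamma| \ge 2\varrho$. Hence $|X| \ge 2\pi|\gamma| \ge 4\pi\varrho$.

Conversely, take a non-trivial knot of ropelength $\varrho$ and scale it to have reach $2$. Its unit tube is a knotted torus of reach $1$ and area $4\pi\varrho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:chains}]
Let $X_1, \dotsc, X_k$ be the components of $X$. Each has reach at least $1$, and their collars are disjoint, so $\dist(X_i, X_j) \ge 2$ for $i \neq j$.
Let $\gamma_i$ be the curve inside $X_i$ given by Theorem \ref{thm:tubes}. A segment from $\gamma_i$ to $\gamma_j$ must cross $X_i$ and afterwards $X_j$. Thus
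$\dist(\gamma_i, \gamma_j) \ge 4$. Each $\gamma_i$ is homologous to a non-zero multiple of the corresponding core, so consecutive curves are linked.

We apply Lemma \ref{lem:disc} with $r = 4$ to $d = \gamma_i$, taking for $Y$ the union of its neighbours.
This gives $|\gamma_1|, |\gamma_k| \ge 8\pi$. For $1 < i < k$, the set $D$ contains preimages of points of both $\gamma_{i - 1}$ and $\gamma_{i + 1}$. These are at least $4$ apart,
so $\per(H) \ge 8$ and $|\gamma_i| \ge 8\pi + 8$. Therefore,
\[
|X| \ge 2\pi \sum_{i = 1}^k |\gamma_i| \ge 2\pi\bigl(8\pi k + 8(k - 2)\bigr) = 16\pi\bigl((\pi + 1)k - 2\bigr).
\]

The tight simple chain of \cite{CKS}, scaled to have reach $2$, consists of two circles of radius $4$ at the ends and $k - 2$ stadium curves between them.
Each of the latter comprises two semicircles of radius $4$ and two segments of length $4$. The unit tubes of these curves give equality.
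\end{proof}

\section{Examples}

The first example shows that Theorem \ref{thm:tubes} does not follow from the mere fact that $X$ encloses a tube.

\begin{example}[Convex hull]
The boundary of the convex hull of the ideal torus consists of the outer half of the torus and two flat discs of radius $2$.
It has reach $1$ and encloses the unit tube of a circle of length $4\pi$. Its area, however, is
\[
(4\pi^2 + 4\pi) + 8\pi = 77.17\ldots < 78.95\ldots = 8\pi^2.
\]
So the ideal torus does not minimise area among the surfaces enclosing it, even among those of the same thickness.
The condition that $\gamma$ is not null-homologous cannot be dropped.
\end{example}

The second example supports the expectation, expressed in the introduction, that a local curvature bound is enough.

\begin{example}[Immersed tori of revolution] \label{ex:revolution}
Let $(r(s), z(s))$ be a closed $C^{1,1}$ curve with unit speed and $r > 0$, possibly with self-intersections. Suppose that the surface obtained by rotating it
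about the $z$-axis has principal curvatures in $[-1, 1]$. We show that its area is at least $8\pi^2$.

The profile curve has curvature at most $1$ and hence length at least $2\pi$. The other principal curvature is $\pm z'/r$,
and evaluating it at a minimum of $r$, we see that $r \ge 1$. Consider a point where $|r'| = \sin\theta$ with $\theta \in [0, \pi/2]$. By the curvature bound,
$r$ increases by at least $1 - \cos\theta$ in one direction from this point and decreases by at least as much in the other. It follows that
\[
\sqrt{1 - (r')^2} \ge 2 - r
\]
everywhere. Using a point where $z' = 0$, we also find that $\max r \ge 3$.

Let the maximum be attained at $s = 0$. For $|s| \le \pi/2$, we have $|r'(s)| \le \sin|s|$, and thus $r(s) \ge 2 + \cos s$.
By the displayed inequality, the function $\arcsin(\max\{2 - r, 0\})$ is $1$-Lipschitz. It vanishes at $s = \pm\pi/2$, so
$r(s) \ge 2 + \cos s$ for $\pi/2 \le |s| \le \pi$ as well. The area is therefore at least
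\[
2\pi\int_{-\pi}^{\pi} (2 + \cos s) \, ds = 8\pi^2.
\]
\end{example}

\end{document}
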